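\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\psw}{p_{\mathrm{sw},1}}
\newcommand{\dsw}{\delta_{\mathrm{sw}}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{One Inequality Suffices: A Short Proof of the Risk Bound\\
for the Switch Criterion in Nested Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{PG2018} showed that, for two nested exponential families, estimation
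after model selection by the switch criterion has worst-case risk
$O((\log\log n)/n)$. We give a short, self-contained proof of this theorem, in
every dimension and for all the loss functions and estimators that it covers.
The proof rests on an inequality that holds sample by sample: if the simple
model is selected, then the squared distance from the truth to that model is
bounded, up to a constant, by $(\log\log n)/n$ plus the squared errors of two
sample averages. It then remains to take expectations. The only probabilistic
input is the variance of an average, and the prior on the simple model may be
arbitrary.
\end{abstract}

\section{Introduction}

Suppose that i.i.d.\ observations $X_1,\dots,X_n$ are used to choose between a
simple model and a complex model that contains it,
\begin{equation}\label{eq:problem}
\cM_0=\{p_\mu\mid\mu\in M_0\}\quad\text{and}\quad
\cM_1=\{p_\mu\mid\mu\in M_1\},
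\end{equation}
after which $\mu$ is estimated within the chosen model. Here $\cM_1$ is an
$m$-dimensional exponential family with sufficient statistic $\phi$, indexed by
the mean $\mu=\E_\mu[\phi(X)]$, and $M_1\subseteq\reals^m$ is a product of open
intervals. The set $M_0\subset M_1$ is obtained by letting the first $m_0<m$
coordinates range over open intervals and fixing the others at values
$\nu_{m_0+1},\dots,\nu_m$. The case $m_0=0$, in which $M_0$ is a point, is
allowed.

One would like such a procedure to be consistent and also to have worst-case
risk of the parametric order $1/n$. AIC has the second property but not the
first, while BIC and Bayes factor model selection have the first but lose a
factor $\log n$ in the second. \citet{Yang2005} proved, for linear regression,
that some loss is unavoidable. The switch criterion of \citet{EGR2012} was
designed with this conflict in mind. They proved that it is strongly consistent
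and studied the cumulative risk of the associated predictions. The risk at a
single sample size was bounded by \citet{PG2018}, whose main theorem says that
in problem \eqref{eq:problem} switching loses at most a factor $\log\log n$.
This is the order of the penalty of \citet{HQ1979}. \citet{KG2020} later showed
that, for the Gaussian location family, $(\log\log n)/n$ is the minimax rate if
the sample size too is chosen adversarially.

The proof of \citet{PG2018} is the only one we know of. It estimates the
probability of selecting $\cM_0$, distinguishing three regimes for the distance
between the truth and $M_0$, and it combines several large deviation bounds
with uniform Laplace approximations for both models. We show that this
probability need not be estimated at all.

Cut the sample into two blocks at a switching time of order $n$, and compare how
well the two models predict the second block given the first. The prediction of
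the simple model is a mixture over $M_0$. Whatever the mixing weights, it pays
for the distance between $M_0$ and the average of $\phi$ on the second block.
The complex model has learned from the first block, so up to a constant it pays
only for the difference between the two block averages. The simple model can
therefore be selected only if the distance is accounted for by that difference
or by the cost of naming the switching time, which is of order $\log\log n$.
This is Proposition~\ref{prop:key}. Its expectation gives the theorem.

\paragraph{Organization}
Section~\ref{sec:switch} defines the criterion, and Section~\ref{sec:risk} the
losses and estimators. Section~\ref{sec:main} states the theorem and the
inequality behind it, and compares the argument with the original one.
Section~\ref{sec:discussion} discusses its scope. The Appendix contains the
proofs, which take as given only the textbook facts stated at the start of
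Appendix~\ref{app:exp}.

\paragraph{Notations and Conventions}
We write $x^n=(x_1,\dots,x_n)$ and $p_\mu(x^n)=\prod_ip_\mu(x_i)$, and we assume
$n\ge3$. The norm $\|\cdot\|$ is Euclidean, $I(\mu)$ is the Fisher information
matrix, and $D(\mu\|z)$ is the Kullback--Leibler (KL) divergence from $p_\mu$ to
$p_z$. We put
\[
d_0(\mu)=\inf_{z\in M_0}\|\mu-z\|,\qquad
\Pi_0\mu=(\mu_1,\dots,\mu_{m_0},\nu_{m_0+1},\dots,\nu_m).
\]
For $\mu\in M_1$ we have $\Pi_0\mu\in M_1$ and $\|\mu-\Pi_0\mu\|\le d_0(\mu)$.
The letters $c$ and $C$ denote positive constants that may change from one
occurrence to the next, and never depend on $n$, $\mu$ or the data. We discard
the samples on which a Bayesian marginal density is $0$ or $\infty$; they have
probability zero under every $\prob_\mu$. Numbered results of \citet{PG2018} are
cited as in the arXiv version.

\section{Selecting a Model by Switching}\label{sec:switch}

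For $k\in\{0,1\}$, let $W_k$ be a prior distribution on $M_k$, with marginal
density $p_{B,k}(x^n)=\int p_z(x^n)\,W_k(dz)$. The strategy that switches at
time $t$ predicts the first $t-1$ outcomes with the simple model and all later
ones with the complex model:
\[
\bar p_t(x^n)=p_{B,0}(x^{t-1})\,p_{B,1}(x_t,\dots,x_n\mid x^{t-1})
\qquad(1\le t\le n),
\]
and $\bar p_t(x^n)=p_{B,0}(x^n)$ for $t>n$. Given a probability mass function
$\pi$ on switching times, the \emph{switch distribution} and the \emph{switch
criterion} are
\[
\psw(x^n)=\sum_{t\ge1}\pi(t)\,\bar p_t(x^n),\qquad
\dsw(x^n)=\1\{\psw(x^n)>p_{B,0}(x^n)\}.
\]
Model $\cM_k$ is selected when $\dsw=k$. All we use of this definition is that,
for every $t$,
\begin{equation}\label{eq:single}
\dsw(x^n)=0\quad\Longrightarrow\quad \pi(t)\,\bar p_t(x^n)\le p_{B,0}(x^n).
\end{equation}

\section{Risk of post-model selection estimators}\label{sec:risk}

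\subsection{Loss functions and CINECSI sets}

The loss $L(\mu,z)$ of an estimate $z\in M_1$ at the truth $\mu\in M_1$ may be
any of the following:
\begin{enumerate}
\item the squared error $\|\mu-z\|^2$;
\item the standardized squared error $(\mu-z)^TI(\mu)(\mu-z)$;
\item the R\'enyi divergence of order $1/2$,
      $d_R(\mu,z)=-2\log\int\sqrt{p_\mu p_z}$;
\item the squared Hellinger distance
      $d_{H^2}(\mu,z)=\int(\sqrt{p_\mu}-\sqrt{p_z})^2$;
\item the KL divergence $D(\mu\|z)$.
\end{enumerate}
The worst case is taken over $\mu$ in a \emph{CINECSI} subset of $M_1$, meaning
a compact, connected subset with nonempty interior. Only compactness will play a
role. The estimates themselves are not confined to a compact set.

\subsection{Sufficiently efficient estimators}

Let $\breve\mu_k$ be an estimator with values in $M_k$, to be used when $\cM_k$
is selected. The risk of the combined procedure is
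\[
R(\mu,\dsw,n)=\E_\mu\bigl[L\bigl(\mu,\breve\mu_{\dsw(X^n)}(X^n)\bigr)\bigr].
\]

\begin{definition}\label{def:eff}
The pair $(\breve\mu_0,\breve\mu_1)$ is \emph{sufficiently efficient} for $L$ if
for each CINECSI set $M_1'\subset M_1$ there is a $C$ such that, for all $n$ and
all $\mu\in M_1'$,
\[
\E_\mu[L(\mu,\breve\mu_1)]\le C/n\quad\text{and}\quad
\E_\mu[L(\Pi_0\mu,\breve\mu_0)]\le C/n .
\]
\end{definition}

The definition of \citet{PG2018} also compares the two worst-case expectations
with each other. It implies the one above.

\section{Main result}\label{sec:main}

\subsection{Risk of the switch criterion}

The next statement contains Theorem~1 of \citet{PG2018}. That theorem assumes in
addition that $\cM_0$ is an exponential family, that $W_0$ has a continuous
positive density when $m_0>0$, and that $\pi(2^i)$ is proportional to
$i^{-\kappa}$.

\begin{theorem}\label{thm:risk}
Let $\cM_0$ and $\cM_1$ be as in \eqref{eq:problem}, and let $L$ be one of the
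five losses of Section~\ref{sec:risk}. Suppose that
\begin{enumerate}
\item $(\breve\mu_0,\breve\mu_1)$ is sufficiently efficient for $L$;
\item $W_1$ has a continuous, strictly positive density $\omega_1$ on $M_1$,
      while $W_0$ is any distribution on $M_0$;
\item there are $c>0$ and $\kappa>1$ with $\pi(2^i)\ge c\,i^{-\kappa}$ for all
      $i\ge1$.
\end{enumerate}
Then, for each CINECSI set $M_1'\subset M_1$,
\[
\sup_{\mu\in M_1'}R(\mu,\dsw,n)=O\Bigl(\frac{\log\log n}{n}\Bigr).
\]
\end{theorem}

\subsection{The inequality behind it}

Let $t$ be an integer with $n/3<t\le 2n/3$ and put $s=t-1$. Since $t\ge2$, we
have $s\ge t/2$, so that
\begin{equation}\label{eq:blocks}
s\ge n/6\quad\text{and}\quad n-s\ge n/3 .
\end{equation}
The two block averages, and their total squared deviation from a point $\mu$,
are
\[
u=\frac1s\sum_{i=1}^{s}\phi(x_i),\qquad
v=\frac1{n-s}\sum_{i=s+1}^{n}\phi(x_i),\qquad
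\Delta=\|u-\mu\|^2+\|v-\mu\|^2 .
\]

\begin{proposition}\label{prop:key}
Under assumption 2 of Theorem~\ref{thm:risk}, for each compact
$M_1'\subset M_1$ there is a $C$ such that, for all $n$ and $t$ as above, all
$\gamma\ge1$, all $\mu\in M_1'$ and all $x^n$,
\[
\bar p_t(x^n)\le\gamma\,p_{B,0}(x^n)
\quad\Longrightarrow\quad
d_0(\mu)^2\le C\Bigl(\Delta+\frac{1+\log\gamma}{n}\Bigr).
\]
\end{proposition}

The proposition makes no reference to how $x^n$ was generated. To obtain the
theorem we apply it with $t$ a power of two and $\gamma=1/\pi(t)$. Then
$\log\gamma=O(\log\log n)$, while $\E_\mu[\Delta]=O(1/n)$.

\begin{example}{\bf [This Proof vs.\ the Original]}
Three ingredients are shared with \citet{PG2018}. The first is the splitting of
the risk into estimation error and a bias incurred when $\cM_0$ is selected,
which they trace to \citet{Yang2005}. The second is the idea, from the proof of
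their Theorem~4, of keeping a single switching time of order $n$. The third is
the classical likelihood identity \eqref{eq:lik}.

The difference lies in what is done next. They compare the likelihoods of both
models with those at the true parameter and its projection, and bound the
probability that each comparison fails. At intermediate distances this gives a
Type-II error of order $1/\log n$. That is too weak at large distances, which
are handled by a separate analysis of the ordinary Bayes factor with a truncated
prior. Here the comparison is made at the observed average $v$, where it is
deterministic, and its error $\Delta$ is simply integrated.
Proposition~\ref{prop:key} thereby takes the place of their Lemmas 1--4, their
Proposition~2, their Theorems 3 and 4, and the three regimes.

The losses are also treated differently. The original argument uses a
Pythagorean identity for KL divergence at $\Pi_0\mu$. It then obtains the
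R\'enyi and Hellinger cases from the KL case, a step that calls for efficiency
in KL divergence. Lemma~\ref{lem:loss} below needs no such identity, and gives
each loss under its own efficiency assumption.
\end{example}

\section{Discussion}\label{sec:discussion}

\paragraph{Other versions of the criterion}
Since only one switching time is used, the proof applies to any $\pi$. It gives
risk at most $C(1+\log(1/\pi(t)))/n$ for every $t\in(n/3,2n/3]$ with $\pi(t)>0$,
where $C$ depends on neither $\pi$ nor $W_0$. It also covers the two-model
instance of the criterion of \citet{EGR2012} described in the last appendix of
\citet{PG2018}. That criterion satisfies \eqref{eq:single} for $t<n$ with an
extra factor $2$ on the right, so one takes $\gamma=2/\pi(t)$.

\paragraph{Limitations}
We have made no attempt to optimize constants. Like the original, the proof
depends on sufficiency, through \eqref{eq:lik}, and so is tied to an exponential
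family $\cM_1$. Proposition~\ref{prop:key} does not use the shape of $M_0$, which
there may be any nonempty measurable subset of $M_1$.

\appendix

\section{Properties of Exponential Families}\label{app:exp}

Write the densities in minimal canonical form,
$p(x)=e^{\theta^T\phi(x)-\psi(\theta)}r(x)$, and let $\Theta$ be the interior of
the set on which $\psi$ is finite. The members of $\cM_1$ have canonical
parameters $\theta_\mu\in\Theta$. We use the following standard facts
\citep{BN1978}. The set $\Theta$ is convex and $\psi$ is smooth on it. The
gradient $\nabla\psi$ is the mean of $\phi(X)$, and the Hessian $\nabla^2\psi$
is its covariance matrix, which is positive definite. The map
$\mu\mapsto\theta_\mu$ is smooth, with Jacobian
$I(\mu)=\nabla^2\psi(\theta_\mu)^{-1}$.

Taking the expectation of the log-likelihood ratio gives
\[
D(w\|z)=(\theta_w-\theta_z)^Tw-\psi(\theta_w)+\psi(\theta_z).
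\]
As a function of $w$, this has gradient $\theta_w-\theta_z$ and Hessian $I(w)$.
The same formula shows that if $\phi$ has average $w\in M_1$ on a sample $x^k$,
then
\begin{equation}\label{eq:lik}
p_z(x^k)=p_w(x^k)\,e^{-kD(w\|z)}\qquad\text{for all }z\in M_1 ;
\end{equation}
see also \citet[Chapter 19]{Grunwald2007}.

From now on, fix a compact set $M_1'\subset M_1$. Let $K\subset M_1$ be a product
of compact intervals that contains $M_1'$ and $\Pi_0(M_1')$. For $j=1,2$, let
$K_j$ be the set of points within distance $j\rho$ of $K$, where $\rho>0$ is so
small that $K_2\subset M_1$. These sets are compact and convex. Choose
$0<a\le b$ such that the eigenvalues of $I$ lie in $[2a,2b]$ throughout $K_2$.

\begin{lemma}\label{lem:kl}
We have
\begin{align}
D(w\|z)&\le b\,\|w-z\|^2 &&\text{for } w,z\in K_2,\label{eq:upper}\\
D(w\|z)&\ge a\min\{\|w-z\|^2,\rho^2\} &&\text{for } w\in K_1,\ z\in M_1.
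\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
The function $D(\cdot\|z)$ and its gradient vanish at $z$, and $M_1$ is convex.
By Taylor's formula,
\[
D(w\|z)=\int_0^1\tau\,(z-w)^T\,I\bigl(w+\tau(z-w)\bigr)\,(z-w)\,d\tau .
\]
This gives \eqref{eq:upper}. For \eqref{eq:lower}, keep only the range
$\tau\le\min\{1,\rho/\|w-z\|\}$, on which the argument of $I$ lies in $K_2$.
\end{proof}

\section{Preparation for the Main Proof: Comparing Two Predictions}

The ratio $\bar p_t/p_{B,0}$ is a partial Bayes factor \citep[see][]{OHagan1995}
with the first block as training sample. We bound its denominator by maximizing
over $M_0$, a familiar device that also underlies universal inference
\citep{WRB2020}. For its numerator, a crude form of Laplace's method is enough.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $d_0$ is bounded on $K$, the conclusion holds if $\Delta>\rho^2$. So assume
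$\Delta\le\rho^2$, which implies $u,v\in K_1$. Let $y=(x_{s+1},\dots,x_n)$ be the
second block, and let $W_k(\cdot\mid x^s)$ be the posterior of model $k$ after
the first. By \eqref{eq:lik},
\[
\frac{\bar p_t(x^n)}{p_{B,0}(x^n)}=\frac{q_1}{q_0},\qquad\text{where}\quad
q_k:=\frac{p_{B,k}(y\mid x^s)}{p_v(y)}
=\int e^{-(n-s)D(v\|z)}\,W_k(dz\mid x^s).
\]

\emph{The simple model.} For $z\in M_0$, \eqref{eq:lower} gives
$D(v\|z)\ge a\min\{d_0(v)^2,\rho^2\}\ge c\,d_0(v)^2$, because $d_0$ is bounded on
$K_1$. Hence, by \eqref{eq:blocks},
\begin{equation}\label{eq:q0}
q_0\le e^{-cn\,d_0(v)^2}.
\end{equation}

\emph{The complex model.} By \eqref{eq:lik}, the posterior $W_1(\cdot\mid x^s)$
has density proportional to $e^{-sD(u\|z)}\omega_1(z)$. Let $B\subset K_2$ be the
ball of radius $\rho/\sqrt s$ around $u$. By \eqref{eq:upper},
\[
\int_Be^{-sD(u\|z)}\omega_1(z)\,dz
\ge e^{-b\rho^2}\operatorname{vol}(B)\min_{K_2}\omega_1\ge c\,s^{-m/2}.
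\]
By \eqref{eq:lower}, splitting the integral at $\|z-u\|=\rho$,
\[
\int_{M_1}e^{-sD(u\|z)}\omega_1(z)\,dz
\le\max_{K_2}\omega_1\int_{\reals^m}e^{-as\|z-u\|^2}dz+e^{-as\rho^2}
\le C\,s^{-m/2}.
\]
Therefore $W_1(B\mid x^s)\ge c$. For $z\in B$, \eqref{eq:upper} and
\eqref{eq:blocks} give
\[
(n-s)D(v\|z)\le 2bn\bigl(\|v-u\|^2+\rho^2/s\bigr)\le C(n\Delta+1).
\]
Restricting the integral that defines $q_1$ to $B$, we obtain
\begin{equation}\label{eq:q1}
q_1\ge e^{-C(n\Delta+1)}.
\end{equation}

If $q_1/q_0\le\gamma$, then \eqref{eq:q0} and \eqref{eq:q1} yield
$cn\,d_0(v)^2\le\log\gamma+C(n\Delta+1)$. The conclusion follows, since
$d_0(\mu)^2\le(d_0(v)+\|v-\mu\|)^2\le2d_0(v)^2+2\Delta$.
\end{proof}

\section{Preparation for the Main Proof: Comparing Two Losses}

We need a weak triangle inequality that remains valid when the estimate $z$ is
far from $K$. For the two divergences it comes from the standard observation that
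an upper bound on the Hessian of a nonnegative function controls its gradient
\citep{Glaeser1963,SST2010}.

\begin{lemma}\label{lem:loss}
For each of the five losses there is a $C$ such that, for all $\mu,\mu'\in K$ and
all $z\in M_1$,
\[
L(\mu,z)\le C\bigl(L(\mu',z)+\|\mu-\mu'\|^2\bigr).
\]
\end{lemma}

\begin{proof}
For squared error this follows from the triangle inequality. The standardized
squared error lies between $2a$ and $2b$ times the squared error when its first
argument is in $K$, so it is covered too. For $d_{H^2}$, use the triangle
inequality for Hellinger distance together with
$d_{H^2}(\mu,\mu')\le d_R(\mu,\mu')\le D(\mu\|\mu')\le b\|\mu-\mu'\|^2$. These
three bounds follow from $1-x\le-\log x$, Jensen's inequality and
\eqref{eq:upper}.

For the other two losses, let $S$ be a compact convex subset of an open set
$U\subseteq\reals^m$, and let $H$ be a continuous symmetric-matrix-valued
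function on $U$. Choose $\varepsilon>0$ such that the compact convex set
$S+\varepsilon(S-S)$ lies in $U$, and $\beta>0$ such that the eigenvalues of $H$
are at most $2\beta$ on that set. If $f\ge0$ is smooth on $U$ with
$\nabla^2f\preceq H$, and if $\xi,\xi+h\in S$, then by Taylor's formula
\begin{align*}
f(\xi+h)&\le f(\xi)+h^T\nabla f(\xi)+\beta\|h\|^2,\\
0\le f(\xi-\varepsilon h)&\le f(\xi)-\varepsilon h^T\nabla f(\xi)
+\varepsilon^2\beta\|h\|^2 .
\end{align*}
Adding $1/\varepsilon$ times the second line to the first gives
\begin{equation}\label{eq:self}
f(\xi+h)\le(1+1/\varepsilon)f(\xi)+(1+\varepsilon)\beta\|h\|^2 ,
\end{equation}
with constants that do not depend on $f$.

For KL divergence, apply \eqref{eq:self} to $f=D(\cdot\|z)$ with $U=M_1$, $S=K$
and $H=I$. For R\'enyi divergence, integrating $\sqrt{p_\mu p_z}$ shows that
$d_R(\mu,z)=f(\theta_\mu)$, where
\[
f(\theta)=\psi(\theta)+\psi(\theta_z)-2\psi\bigl((\theta+\theta_z)/2\bigr).
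\]
Convexity of $\psi$ gives $f\ge0$ and $\nabla^2f\preceq\nabla^2\psi$ on $\Theta$.
Apply \eqref{eq:self} with $U=\Theta$, $H=\nabla^2\psi$ and $S$ the convex hull
of $\{\theta_\mu\mid\mu\in K\}$, and use
$\|\theta_\mu-\theta_{\mu'}\|\le2b\|\mu-\mu'\|$. In both cases $U$, $S$ and $H$
do not depend on $z$, so neither do the constants.
\end{proof}

\section{Proof of Theorem~\ref{thm:risk}}

\begin{proof}
Let $\mu\in M_1'$, and let $t=2^i$ be the power of two in $(n/3,2n/3]$. Then
$1\le i\le\log_2n$.

\emph{Stage 1: a bound for each sample.} If $\dsw=1$, the loss incurred is
$L(\mu,\breve\mu_1)$. If $\dsw=0$, then by \eqref{eq:single} we may apply
Proposition~\ref{prop:key} with $\gamma=1/\pi(t)$, which bounds $d_0(\mu)^2$.
Moreover, Lemma~\ref{lem:loss} with $\mu'=\Pi_0\mu$ shows that the loss incurred
is at most $C(L(\Pi_0\mu,\breve\mu_0)+d_0(\mu)^2)$. In either case,
\[
L(\mu,\breve\mu_{\dsw})\le L(\mu,\breve\mu_1)
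+C\Bigl(L(\Pi_0\mu,\breve\mu_0)+\Delta+\frac{1+\log(1/\pi(t))}{n}\Bigr).
\]

\emph{Stage 2: expectations.} By assumption 1, the two losses on the right have
expectation at most $C/n$. Each $\phi(X_j)$ has mean $\mu$ and covariance matrix
$I(\mu)^{-1}$, so by \eqref{eq:blocks}
\[
\E_\mu[\Delta]=\Bigl(\frac1s+\frac1{n-s}\Bigr)\operatorname{tr}I(\mu)^{-1}
\le\frac{9m}{2an}.
\]
Thus $R(\mu,\dsw,n)\le C(1+\log(1/\pi(t)))/n$, uniformly over $\mu\in M_1'$.
Finally, assumption 3 gives $\log(1/\pi(t))\le\kappa\log\log_2n+C$.
\end{proof}

\end{document}
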